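\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Profiling and Endogenous Valuation\\ with Decreasing Returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer privately invests in his valuation, and a monopolist sets her price after seeing a signal about his investment cost. Nguyen and Tan (2026) find the payoffs attainable across all signals when investment is binary, or when the efficient option also has the highest average return. We allow any finite or continuous menu with an option that is efficient for all types. Every binary payoff remains attainable, and the Pareto frontier lies between two explicit frontiers, both of them sharp. We give a necessary and sufficient condition for the binary characterization to be exact. With power costs, it is exact if and only if the exponent is at most two. For other technologies, inefficient options can remove almost all of the hold-up loss, and maximizing welfare can require leaving the buyer a rent.
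\end{abstract}

\newpage

\section{Introduction}

What a seller knows about a buyer determines the prices he expects, and those prices determine how much he invests in using her product. Buyer profiling therefore affects the size of the gains from trade as well as their division.

\citet{NT2026} (hereafter NT) characterize the payoffs that profiling can generate when a buyer can raise his valuation from $L$ to $H$ at a privately known cost. Their characterization rests on a bound on surplus and on the seller's option to always charge $H$. They extend it to finite menus in which one option is efficient for every type \emph{and} has the highest average return. The second requirement excludes decreasing returns. When the first steps of an investment are the cheapest, as when a firm learns the basic features of a software product, a buyer who is deterred from investing fully may still invest a little. Intermediate valuations and prices then appear in equilibrium, and the problem no longer reduces to two options.

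We drop the requirement on average returns. The buyer (he) chooses his valuation from an arbitrary compact menu, with a cost schedule of arbitrary shape. We keep the assumption that one option, $H$, is efficient for every type, and we ask which payoffs the seller's (her) information can generate.

Theorem \ref{thm:bounds} bounds the attainable set for every such technology. The set contains NT's set. Its Pareto frontier lies weakly below the frontier of a second binary problem, in which the initial valuation is the point where the tangent to the cost schedule at $H$ reaches zero. Neither bound can be improved. Under NT's assumption the bounds coincide, which gives their theorem as a special case.

Our central result, Theorem \ref{thm:exact}, says exactly when the attainable set equals NT's set. The condition compares an index of the technology with a cutoff of the type distribution, and we compute the index in closed form for a class of technologies. The binary formula turns out to be exact for a continuous choice with any quadratic cost, although a continuum of valuations and prices is then used in equilibrium. For power costs, the quadratic case is the boundary: with any higher exponent, and for every type distribution, strictly more is attainable.

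Where the condition fails, the economics can change. Buyers who invest a little give the seller a reason to charge moderate prices, which reward buyers who invest somewhat more. Proposition \ref{prop:ladder} uses a long ladder of this kind to reach the outer bound. Proposition \ref{prop:rent} gives a five-option menu in which an equilibrium with a positive buyer payoff strictly Pareto dominates every equilibrium without one. In NT, by contrast, welfare is highest only when the buyer gets nothing.

\paragraph*{Related Literature.}
The question of which payoffs arise across all seller information is due to \citet{BBM2015}, who take valuations as given. The model with investment, and the binary payoff set that serves as our benchmark, are NT's. Our basic construction combines NT's two-signal structure with the mixed equilibrium that \citet{Gul2001} finds for a buyer whose cost is known. In that equilibrium, demand is unit elastic and the distribution function of the price equals marginal cost. Our upper bounds come from weighted sums of obedience constraints in the sense of \citet{BM2016}. \citet{Lau2008} and \citet{NT2019} let the seller observe a signal about the investment itself. \citet{CS2020} and \citet{Krahmer2024} let the buyer choose a distribution of valuations, publicly and covertly respectively. In those four papers the buyer has no private cost for the seller to learn about.

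\section{Model}\label{sec:model}

\paragraph{Primitives.}
A seller with zero cost faces a buyer with unit demand, and both are risk neutral. The buyer chooses a valuation $v$ from a compact set $V\subseteq[L,H]$ that contains $L$ and $H$, where $0<L<H$. He pays $c\,k(v)$, where $k$ is continuous and strictly increasing, $k(L)=0$, and $k(H)=1$. We call $(V,k)$ the \emph{technology}. His private type $c$ has distribution $F$, with a positive continuous density on $[\underline c,\bar c]\subset(0,\infty)$ and mean $\mu$. Let
\[
\gamma:=H-L,\qquad \kappa:=\sup_{v\in V,\;v<H}\frac{1-k(v)}{H-v}.
\]
Thus $1/\gamma$ is the average cost of full investment, and $\kappa\ge1/\gamma$ is its marginal cost. The following is maintained throughout.

\begin{assumption}\label{as}
$\bar c\,\kappa<1$.
\end{assumption}

Assumption \ref{as} makes $H$ the unique efficient option for every type, and for a finite menu it is equivalent to this property.\footnote{The efficient option need not be the highest. If $v>H$ and $v-ck(v)<H-ck(H)$, then $v$ is strictly worse than $H$ at every price $p$, because $(v-p)^+-(H-p)^+\le v-H$. Such options can be deleted.} NT's additional assumption on average returns says that $\kappa=1/\gamma$.

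\paragraph{Profiling and timing.}
A publicly known signal structure assigns to each type a distribution over a standard Borel space of signals.\footnote{When $V$ is finite, all our constructions use finitely many signals, as NT require.} The buyer learns $c$ and chooses $v$. The seller sees the signal, which is independent of $v$ given $c$, and names a price $p$. Trade occurs if $p\le v$.

\paragraph{Equilibrium.}
We use Bayes-Nash equilibrium and allow mixed strategies. Equilibrium prices lie in $V$. A pair $(u_B,u_S)$ of expected payoffs is \emph{attainable} if it arises in an equilibrium under some signal structure, and $\A$ denotes the set of such pairs. All of them satisfy $u_B\ge0$ and $L\le u_S\le H$. We call a buyer a \emph{full investor} if $v=H$ and a \emph{partial investor} if $v<H$. We write $\E[Z;A]$ for $\E[Z\one_A]$.

\paragraph{Convex costs.}
Options above the convex envelope of $k$ are never chosen (Lemma \ref{lem:convex} in Appendix \ref{app:support}). We delete them and replace $k$ by its envelope. Hence $k$ is convex on $[L,H]$ and affine on the gaps of $V$, $\kappa=k'_-(H)$, and an option that is optimal in $V$ is optimal in $[L,H]$. Let $\nu$ be the measure on $[L,H)$ with $\nu([L,v])=k'_+(v)$. It has mass $\kappa$ and is concentrated on $V$. Integration by parts gives
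\begin{equation}\label{eq:nu}
k(v)=\int(v-p)^+d\nu(p),\qquad s(v):=vk'_+(v)-k(v)=\int_{[L,v]}p\,d\nu(p)\quad(v<H).
\end{equation}

\paragraph{The binary benchmark.}
Let $\Gamma(x):=\int_0^xF^{-1}(a)\,da$ be the total cost of the mass $x$ of lowest types. For $0<\ell<H-\bar c$, define
\[
\xi_\ell(x):=\frac{\ell\mu-H\Gamma(x)}{H-\ell},\qquad
\B(\ell):=\bigl\{(u_B,u_S):\ \ell\le u_S\le H,\ \ 0\le u_B\le\xi_\ell(u_S/H)\bigr\}.
\]
In this notation, Theorem 1 of NT states that $\A=\B(L)$ when $V=\{L,H\}$. The function $\xi_L$ is concave and strictly decreasing, and it has a zero $x^*\in(L/H,1)$. The type $\tau^*:=F^{-1}(x^*)$ is NT's seller-optimal investment cutoff.

\section{Main Results}

\subsection{Attainable Payoffs}

We start with a bound that every equilibrium satisfies. If type $c$ faces prices with distribution function $G$, option $w$ gives him $\int_L^w[G(t)-ck'(t)]\,dt$. His choice $v$ therefore satisfies
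\begin{equation}\label{eq:foc}
G(v)\le ck'_+(v)\ \text{ if }v<H,\qquad G(v-)\ge ck'_-(v)\ \text{ if }v>L.
\end{equation}
In particular, a partial investor generates surplus at most $c\,s(v)$. Let $X:=\Pr(v=H)$ and $M:=\E[c;v=H]$. Then
\begin{equation}\label{eq:surplus}
u_B+u_S\le HX-M+\E[c\,s(v);v<H].
\end{equation}

Define
\[
\hat L:=H-1/\kappa\ \ge L,\qquad \sigma:=\kappa\hat L=\kappa H-1=\int p\,d\nu(p),
\]
so that $0\le s\le\sigma$. The seller could charge any fixed price $t$, so $t\Pr(v\ge t)\le u_S$. Integrating this inequality against $\nu$ and using \eqref{eq:nu} yields
\[
\E[s(v);v<H]+\sigma X\le\kappa u_S.
\]
The variable $\one\{v<H\}s(v)/\sigma$ thus takes values in $[0,1]$ and has mean at most $\bar x-X$, where $\bar x:=\min\{1,u_S/\hat L\}$. Any variable $Z\in[0,1]$ with mean $a$ satisfies $\Gamma(a)\le\E[cZ]\le\mu-\Gamma(1-a)$. So $M\ge\Gamma(X)$, and \eqref{eq:surplus} implies
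\[
u_B+u_S\le HX-\Gamma(X)+\sigma\bigl[\mu-\Gamma(1-\bar x+X)\bigr].
\]
The right-hand side increases in $X\in[0,\bar x]$, as its derivative is at least $H-(1+\sigma)\bar c=H(1-\kappa\bar c)>0$. Since $X\le u_S/H\le\bar x$, we obtain
\begin{equation}\label{eq:outer}
u_B\le\Phi(u_S/H),\qquad\text{where }\ \Phi(x):=\sigma\bigl[\mu-\Gamma(\max\{x,1-x/\sigma\})\bigr]-\Gamma(x).
\end{equation}
For $x\ge\hat L/H$ we have $\Phi(x)=\xi_{\hat L}(x)$. For $x<\hat L/H$ we have $\Phi'(x)=F^{-1}(1-x/\sigma)-F^{-1}(x)>0$. This proves part (ii) of our first theorem.

\begin{thm}\label{thm:bounds}
\leavevmode
\begin{enumerate}
\item[(i)] For every technology, $\B(L)\subseteq\A$.
\item[(ii)] For every technology, each attainable pair with $u_S\ge\hat L$ belongs to $\B(\hat L)$. Every other attainable pair is strictly Pareto dominated by the buyer-optimal pair of $\B(\hat L)$.
\item[(iii)] For each $\kappa\in(1/\gamma,1/\bar c)$, there is a sequence of finite menus with this value of $\kappa$ along which every interior point of $\B(\hat L)$ is eventually attainable.
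\end{enumerate}
\end{thm}

Parts (i) and (iii) are proved by construction in Propositions \ref{prop:base} and \ref{prop:ladder}. The inner bound replaces $k$ by its chord, and the outer bound replaces $k$ by its tangent at $H$. When $\kappa=1/\gamma$, the two lines coincide and $\A=\B(L)$, which is Theorem 1 and Proposition 5 of NT.

\subsection{When the Binary Characterization Is Exact}

Fix an equilibrium, and define
\[
S:=u_S-HX\ge0,\qquad R:=\E\bigl[v\one\{p\le v\}-ck(v)-cL/\gamma;\ v<H\bigr].
\]
Here $S$ is the slack in NT's hold-up risk constraint, and $R$ is the surplus that partial investors generate beyond the bound $cL/\gamma$ of the binary model. Adding up surplus gives
\begin{equation}\label{eq:account}
u_B+S=\frac{L\mu-HM}{\gamma}+R\ \le\ \xi_L(X)+R.
\end{equation}
Whether payoffs outside $\B(L)$ are attainable thus depends on how large $R$ can be relative to $S$. We now express this in terms of the technology alone.

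A \emph{scheme} consists of a finite measure $m$ on $V\setminus\{H\}$, a measurable family of finite measures $g_v$ on $[L,v]$ for $v\in V\setminus\{H\}$, and a finite measure $g_H$ on $[L,H)$. Its measure of trades is $y(dp,dv):=g_v(dp)\,m(dv)+g_H(dp)\,\delta_H(dv)$. We require:
\begin{itemize}
\item[(B)] for $m$-almost every $v$, the choice $w=v$ maximizes $\int(w-p)^+dg_v(p)-k(w)$ on $[L,H]$;
\item[(S)] under $y$, almost every $p$ is an optimal price against the conditional distribution of $v$ given $p$.
\end{itemize}
Writing $|\cdot|$ for total mass, we set
\[
S:=\int\bigl(p-H\one\{v=H\}\bigr)dy\ge0,\qquad R:=\int\bigl(v|g_v|-k(v)-L/\gamma\bigr)dm .
\]

Every equilibrium defines a scheme with the same $R$ and $S$. Let $m(A)=\E[c;v\in A]$, and let $y$ be the law of $(p,v)$ restricted to $\{p\le v,\ p<H\}$. Condition (S) follows from seller optimality. For (B), average the incentive constraints of the types who choose $v$ and divide by $\E[c\mid v]$. Discarding the prices above $v$ only lowers the payoffs from deviations.

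Define the index
\[
\beta^*:=\sup\{R:\ \text{schemes with }S\le1\}\in[0,\infty].
\]
It does not depend on $F$, and for a finite menu it is the value of a finite linear program in $(m,y)$. Schemes can be scaled, so $R\le\beta^*S$ for all schemes whenever $\beta^*$ is finite. To compute the index, let
\[
N(v):=\frac{v-L}{\gamma}-k(v),\qquad \phi(v):=\frac{N(v)}{k'_-(v)}\quad(v>L),\qquad
\beta:=\sup_{v\in V\cap(L,H)}\frac{\phi(v)}{H-v},
\]
with $\beta=0$ for the binary menu. The function $N\ge0$ is the gap between $k$ and its chord. A technology is \emph{smooth} if $V=[L,H]$ and $k$ is $C^1$ on $[L,H]$ and $C^2$ on $(L,H]$. It is \emph{regular} if it is finite or smooth and $\phi$ is concave on $V\setminus\{L\}$.

\begin{thm}\label{thm:exact}
\leavevmode
\begin{enumerate}
\item[(i)] For every technology, $\A=\B(L)$ if and only if
\begin{equation}\label{eq:EC}
\beta^*\le1-\frac{\tau^*}{\gamma}.\tag{EC}
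\end{equation}
\item[(ii)] For every technology $\beta^*\ge\beta$, and for every regular technology $\beta^*=\beta$.
\end{enumerate}
\end{thm}

The \emph{exactness condition} \eqref{eq:EC} compares two ways of giving the seller one more unit of profit. Raising the investment cutoff $\tau$ creates $1-\tau/\gamma$ units of surplus. Rearranging the partial investors creates up to $\beta^*$ units. The binary characterization is exact when the first way is weakly better along the whole frontier.

To prove that \eqref{eq:EC} is sufficient, substitute $R\le(1-\tau^*/\gamma)S$ into \eqref{eq:account}:
\begin{equation}\label{eq:suff}
u_B+\frac{\tau^*}{\gamma}(u_S-HX)\le\xi_L(X).
\end{equation}
The left-hand side is nonnegative, so $X\le x^*$. On $[0,x^*]$ we have $\xi_L'\ge-H\tau^*/\gamma$, so \eqref{eq:suff} remains true when $X$ is raised to $\min\{u_S/H,x^*\}$. If $u_S>Hx^*$, this gives $u_B<0$, which is impossible. Hence it gives $u_B\le\xi_L(u_S/H)$, and Theorem \ref{thm:bounds}(i) yields $\A=\B(L)$. We prove necessity in the next subsection and part (ii) in Appendix \ref{app:proofs}.

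\begin{cor}\label{cor}
\leavevmode
\begin{enumerate}
\item[(a)] If the technology is smooth and $\phi$ is concave, then $\A=\B(L)$.
\item[(b)] If $V=[L,H]$ and $k(v)=((v-L)/\gamma)^r$ with $r>0$, then $\A=\B(L)$ if and only if $r\le2$.
\item[(c)] Let $V=[L,H]$, and let $k$ be proportional to $(v-L+b)^r-b^r$ with $r>1$ and $b>0$, or to $e^{r(v-L)}-1$ with $r>0$. Then $\A=\B(L)$ for all $F$ satisfying Assumption \ref{as} if and only if $\kappa\le2/\gamma$.
\item[(d)] If $V=\{L,v_1,H\}$, then $\A=\B(L)$ if and only if
$(\kappa-1/\gamma)(v_1-L)/k(v_1)\le1-\tau^*/\gamma$.
\end{enumerate}
\end{cor}

The condition in (c) says that marginal cost at $H$ is at most twice average cost, which holds for every quadratic cost. Whenever $\A=\B(L)$, NT's results on the slope of the frontier carry over. The menu matters as well as the cost function. If $k(v)=((v-L)/\gamma)^2$ is restricted to three equally spaced options, the left-hand side in (d) equals one, so the restriction strictly \emph{enlarges} the attainable set.

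\subsection{Attaining the Payoffs}

In NT's equilibria, a low signal leads to the price $L$, and some types do not invest. With decreasing returns, those types would deviate to an intermediate option. We therefore replace the price $L$ by a random price with law $\nu/\kappa$. We also replace the choice of $L$ by the lottery $\lambda$ on $V\setminus\{H\}$ with\footnote{To obtain $\lambda$, draw from the continuous distribution on $[L,H]$ with this tail and round down to $V$.}
\[
\lambda([t,H))=\frac{L(H-t)}{\gamma t}\qquad\text{for }t\in V.
\]
Consider a market with mass $a$ of full investors and mass $a'$ of buyers who play $\lambda$. The price $t\in V$ earns
\begin{equation}\label{eq:linear}
aH-(H-t)\,(a-a'L/\gamma).
\end{equation}
Revenue is linear in $t$, so the seller's problem reduces to a comparison of $L$ and $H$.

\begin{prop}\label{prop:base}
Every pair in $\B(L)$ is attained with two signals, low and high. The seller charges $H$ after the high signal and draws her price from $\nu/\kappa$ after the low signal. An interval of types chooses $H$, and all other types play $\lambda$.
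\end{prop}

\begin{proof}
Fix $(u_B,u_S)\in\B(L)$, and let $x=u_S/H\in[L/H,x^*]$ and $M=(L\mu-\gamma u_B)/H$. Then $\Gamma(x)\le M\le x\mu\le\mu-\Gamma(1-x)$. By continuity, some interval $T$ of types has probability $x$ and $\E[c;T]=M$. Let $z=L(\mu-M)/\gamma$. Then $z-M=u_B\ge0$, and Assumption \ref{as} gives $\kappa z<L(1-x)/\gamma\le x$. Type $c$ generates the low signal with probability
\begin{equation}\label{eq:pi}
\pi(c)=\kappa c+\theta(1-\kappa c)\one\{c\in T\},\qquad\text{where }\ \theta=\frac{\kappa(z-M)}{x-\kappa M}\in[0,1).
\end{equation}
Note that $\E[\pi(c);T]=\kappa z$.

\medskip
\textbf{Buyer optimality and payoff.} By \eqref{eq:nu}, option $v$ pays $(\pi(c)/\kappa-c)k(v)$. Types outside $T$ get zero from every option, and $H$ is optimal for types in $T$. The buyer's expected payoff is $z-M=u_B$.

\medskip
\textbf{Seller optimality and payoff.} After the low signal, $a=\kappa z$ and $a'=\kappa(\mu-M)$, so $a-a'L/\gamma=0$ and every price in $V$ is optimal. After the high signal,
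\begin{equation}\label{eq:high}
a-a'L/\gamma=x-(1-x)L/\gamma=(Hx-L)/\gamma\ge0.
\end{equation}
Thus $H$ is optimal after both signals, and the seller earns $Hx=u_S$.
\end{proof}

On the interior of the binary frontier, the full investors' incentive constraints are slack, and so is \eqref{eq:high}. This leaves room to add a small amount of a scheme.

\begin{prop}\label{prop:perturb}
Let $x\in(L/H,x^*)$, and take a scheme with $m((H-\delta,H))=0$ for some $\delta>0$. For all small $\eps>0$, the pair $\bigl(\xi_L(x)+\eps(R-S),\ Hx+\eps S\bigr)$ is attainable.
\end{prop}

\begin{proof}
Let $T$ be the mass $x$ of lowest types, so that $M=\Gamma(x)$. Let $J$ be the interval of highest types with $\E[c;J]=\eps|m|$. The measure $c\,dF(c)$ on $J$ is atomless, so some measurable map $c\mapsto v(c)$ carries it to $\eps m$.

Types outside $J$ behave as in Proposition \ref{prop:base} and generate the low signal according to \eqref{eq:pi}, now with $z=L(\mu-M-\eps|m|)/\gamma$. At $\eps=0$ we have $0<\theta<1$, so for small $\eps$ the same holds, with $\theta$ bounded away from one. We add new signals, each of which recommends a price that the seller then charges. A type $c\in J$ chooses $v(c)$ and generates recommendations according to $c\,g_{v(c)}$, and otherwise the high signal. This is feasible because (B) implies $|g_v|\le\kappa$. Each type in $T$ generates recommendations according to $\eps g_H/x$. We take this probability from his probability $(1-\theta)(1-\kappa c)$ of the high signal.

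\medskip
\textbf{Buyer optimality and payoff.} Types in $J$ optimize by (B). The payoff of a type in $T$ is still nondecreasing in $v$, and the other types are still indifferent. The buyer's expected payoff is
\[
z-M+\eps\Bigl[\int(v-p)\,dy-\int k\,dm\Bigr]=\xi_L(x)+\eps(R-S).
\]

\textbf{Seller optimality and payoff.} Recommendations and valuations have joint measure $\eps y$, so recommendations are obeyed by (S). After the low signal, all prices in $V$ are still optimal. After the high signal, \eqref{eq:linear} shows that $H$ earns more than a lower price $t\in V$ by at least
\[
(H-t)(a-a'L/\gamma)-H\Pr(J)\one\{t\le H-\delta\}.
\]
As $\eps\to0$, we have $\Pr(J)\to0$ and $a-a'L/\gamma\to(Hx-L)/\gamma>0$. For small $\eps$ the expression is therefore positive for all such $t$. The seller gains over always charging $H$ only after a recommendation, so she earns $Hx+\eps S$.
\end{proof}

We can now prove that \eqref{eq:EC} is necessary. If it fails, choose $x\in(L/H,x^*)$ such that $b:=1-F^{-1}(x)/\gamma<\beta^*$, and note that $b>0$. Some scheme has $R>bS$. By Lemma \ref{lem:trunc}, we may take its measure $m$ to vanish near $H$. Concavity of $\xi_L$ gives
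\[
\xi_L(x+\eps S/H)\le\xi_L(x)-\eps(1-b)S<\xi_L(x)+\eps(R-S),
\]
so the pair in Proposition \ref{prop:perturb} lies outside $\B(L)$.

\section{The Value of Inefficient Options}

How much can intermediate options add? The outer bound treats the buyer as if his initial valuation were $\hat L$. We now show that a ladder of cheap options between $L$ and $\hat L$ can have this effect.

Fix $\kappa\in(1/\gamma,1/\bar c)$. For large $n$, the \emph{$n$-step ladder} consists of $H$ and the options $v_j=L+j\Delta$, $j=0,\dots,n$, with costs $k_j$, where
\[
v_n=\hat L+\frac{1}{\kappa n^2},\qquad \Delta=\frac{v_n-L}{n},\qquad k_0=0,\qquad k_j=\frac{3^{j-n}}{n^2}\quad(j\ge1).
\]
The slopes to the right of these options are $\kappa_0=k_1/\Delta$, $\kappa_j=2k_j/\Delta$ for $0<j<n$, and $\kappa_n=\kappa$. Since $k_n/\Delta\to0$, they increase in $j$ when $n$ is large.

\begin{prop}\label{prop:ladder}
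Every interior point of $\B(\hat L)$ is attainable under the $n$-step ladder for all large $n$.
\end{prop}

In the equilibrium, a buyer on one step is repaid for his investment by the chance of being charged the valuation one step below. The seller gains only $\Delta$ per sale from raising that price, so a few buyers on the lower step are enough to support many on the higher one. Almost all partial investors end up near $\hat L$.

The effect can be large. In the binary model the highest welfare is $Hx^*<H$, and it does not change when all costs are scaled down. With a ladder, welfare can exceed $H-1/\kappa$, and $1/\kappa$ can be chosen close to $\bar c$. When costs are small, options that no type would choose in the first best can thus remove almost the entire hold-up loss.

\section{Buyer Rents and Total Welfare}

In $\B(L)$, either player's payoff can be lowered to his individually rational level without changing the other's. Neither property holds in general. For the seller's payoff, note that \eqref{eq:outer} gives $u_B\le\Phi(L/H)<\xi_{\hat L}(\hat L/H)$ whenever $u_S=L<\hat L$. By Proposition \ref{prop:ladder}, a long ladder gives the buyer more than $\Phi(L/H)$, so the buyer does best only when the seller earns more than $L$. The next result covers the buyer's payoff.

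\begin{prop}\label{prop:rent}
Let $V=\{8,9,10,11,12\}$ and $k=(0,1,3,13,24)/24$, and let $c$ be uniform on $[\eps,3\eps]$. For small $\eps$, some equilibrium gives both players strictly more than every equilibrium, under any signal structure, in which $u_B=0$.
\end{prop}

NT's conclusion that the highest welfare requires $u_B=0$ therefore does not extend to all technologies. In the example, buyers with valuations 10 and 11 are repaid in part by the price 8. The seller offers that price only if the segment also contains enough buyers with valuation below 10. It is cheapest to fill this role with as many buyers of valuation 9 as possible, and they then see the price 8 more often than their own investment requires.

\section{Concluding Remarks}

The binary payoff set is attainable under every technology with a commonly efficient option. It is the whole attainable set exactly when \eqref{eq:EC} holds, which includes continuous investment with quadratic cost. In all cases the frontier lies between the binary frontiers defined by the chord and the tangent of the cost schedule, and both bounds are sharp.

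Three questions remain open. When \eqref{eq:EC} fails, we bound the attainable set but have no closed form for it. For irregular technologies, we know $\beta^*$ only as the value of a linear program, together with the lower bound $\beta$. Finally, like NT, we do not treat technologies whose efficient option varies with the type.

\appendix

\section{Appendix: Supporting Results}\label{app:support}

\begin{lem}\label{lem:convex}
Let $\check k$ be the largest convex function on $[L,H]$ with $\check k\le k$ on $V$. If $v$ is optimal for some type against some price distribution, then $k(v)=\check k(v)$, and $v$ remains optimal in $[L,H]$ under the cost $\check k$. Moreover, $\check k'_-(H)=\kappa$.
\end{lem}

\begin{proof}
Let $u$ be the payoff of type $c$ from $v$. The function $w\mapsto(\E(w-p)^+-u)/c$ is convex and lies below $k$ on $V$, so it lies below $\check k$ on $[L,H]$. At $v$ it equals $k(v)\ge\check k(v)$. This gives the first two claims. The line $1-\kappa(H-w)$ also lies below $\check k$, so $\check k'_-(H)\le\kappa$. The reverse inequality follows from $\check k\le k$ and $\check k(H)=1$.
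\end{proof}

\begin{lem}\label{lem:trunc}
If $b\ge0$ and some scheme has $R>bS$, then so does a scheme with $m((H-\delta,H))=0$ for some $\delta>0$.
\end{lem}

\begin{proof}
Delete all valuations in $(H-\delta,H)$ from $m$ and $y$. Then, at each $p$ for which $H$ now earns more than $p$, delete full investors until the two prices earn the same. Condition (B) is unaffected.

For $p>H-\delta$ no mass remains. For $p\le H-\delta$, every deleted buyer would have bought at every price in $[p,H-\delta]$, so each of these prices loses at least as much revenue as $p$. Prices in $(H-\delta,H)$ earn no more than $H$, which earns no more than $p$. Thus (S) holds. At each $p$, the revenue of $p$ minus that of $H$ has weakly fallen, so $S$ has not increased. The integrand of $R$ is bounded, so the change in $R$ vanishes as $\delta\to0$.
\end{proof}

\begin{lem}\label{lem:test}
Let $p<H$ be an optimal price against a distribution $P$ on $[p,H]$. Let $\psi$ be continuous and concave on $[p,H]$, with $\psi(H)=0$ and $\psi'_+\ge-b$. Then
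\[
\int_{[p,H)}\bigl[\psi(v)-v\psi'_+(v)\bigr]dP(v)\le\psi(p)+b\bigl[p-HP(\{H\})\bigr].
\]
\end{lem}

\begin{proof}
Let $\omega$ be the nonnegative measure on $(p,H]$ with $\omega((v,H])=\psi'_+(v)+b$ for $v<H$. Then
\[
\psi(v)=b(H-v)-\int(t-v)^+d\omega(t),\qquad \psi(v)-v\psi'_+(v)=bH-\int_{(v,H]}t\,d\omega(t).
\]
Optimality of $p$ gives $tP([p,t))\ge t-p$. By Tonelli's theorem, the integral of the last displayed expression over $v\in[p,H]$ is
\[
bH-\int tP([p,t))\,d\omega(t)\le bH-\int(t-p)\,d\omega(t)=bp+\psi(p).
\]
Subtracting the contribution $bHP(\{H\})$ of $v=H$ completes the proof.
\end{proof}

\section{Appendix: Omitted Proofs}\label{app:proofs}

\subsection*{Proof of Theorem \ref{thm:exact}(ii)}

\begin{proof}
\textbf{The lower bound.} Fix $t\in V\cap(L,H)$. Define $m$ on $V\setminus\{H\}$ by $m([v,H))=(H-\max\{v,t\})/v$ for $v\in V$. Let $g_v$ be the restriction of $\nu$ to $[L,v]$, and let $g_H$ be its restriction to $[t,H)$. By \eqref{eq:nu}, the objective in (B) is zero for $w\le v$ and nonpositive for $w>v$, so (B) holds. Per unit of $\nu(dp)$, a price $w\in V$ with $w\ge p$ earns
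\[
H-\max\{w,t\}+w\one\{p\ge t\}.
\]
This is nonincreasing in $w$, so (S) holds. Comparing $w=p$ with $w=H$ gives $S=(H-t)k'_-(t)$. By \eqref{eq:nu},
\[
R=\int s\,dm-\frac{H-t}{\gamma}=\int(H-\max\{p,t\})\,d\nu(p)-\frac{H-t}{\gamma}=1-k(t)-\frac{H-t}{\gamma}=N(t).
\]
Hence $\beta^*\ge R/S=\phi(t)/(H-t)$, and so $\beta^*\ge\beta$.

\medskip
Now let the technology be regular, and fix a scheme. Write $G_v(w)=g_v([L,w])$. By (B), the inequalities \eqref{eq:foc} hold for $G_v$ with $c=1$. Since $s(v)-L/\gamma=N(v)-vN'_+(v)$, the inequality $R\le\beta S$ will follow from
\begin{equation}\label{eq:goal}
\int\bigl[N(v)-vN'_+(v)\bigr]dm(v)\le\beta S.
\end{equation}

\textbf{Finite menus.} Let $L=v_0<\dots<v_n=H$, and put $\phi(v_0)=0$. By (S), all prices lie in $V$. For $p=v_i<H$, let $\psi$ be the piecewise linear function with $\psi(v_i)=0$ and $\psi(v_j)=\phi(v_j)$ for $j>i$. It is concave. For $i\ge1$, this is because lowering the left endpoint of a concave sequence preserves concavity. For $i=0$, we also use that $\phi(v)/(v-L)$ is nonincreasing, since $N(v)/(v-L)$ is nonincreasing and $k'_-$ is nondecreasing. The last slope of $\psi$, and hence every slope, is at least $-\beta$.

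Apply Lemma \ref{lem:test} with $b=\beta$ at each price, and sum over prices with their masses under $y$:
\[
\sum_{j<n}m(\{v_j\})\,\frac{v_{j+1}\phi(v_j)G_{v_j}(v_j-)-v_j\phi(v_{j+1})G_{v_j}(v_j)}{v_{j+1}-v_j}\le\beta S.
\]
By \eqref{eq:foc} and $k'_+(v_j)=k'_-(v_{j+1})$, the numerator is at least $v_{j+1}N(v_j)-v_jN(v_{j+1})$. The fraction is therefore at least $N(v_j)-v_jN'_+(v_j)$, which proves \eqref{eq:goal}.

\medskip
\textbf{Smooth technologies.} Extend $\phi$ continuously to $L$, so that $\phi(L)k'(L)=N(L)=0$. Concavity gives
\begin{equation}\label{eq:beta}
\beta=-\phi'(H)=1-\frac1{\kappa\gamma},\qquad \phi(w)\le\phi(v)+\beta(v-w)\ \text{ for }w\le v.
\end{equation}
Apply Lemma \ref{lem:test} with $\psi=\phi$ and $b=\beta$, and integrate over prices:
\[
\int\bigl[\phi(v)-v\phi'(v)\bigr]G_v(v)\,dm\le\int\phi(p)\,dy+\beta S.
\]
For $L<v<H$, \eqref{eq:foc} gives $G_v(v-)=G_v(v)=k'(v)$. Since $N=\phi k'$, the integrand on the left equals $N-vN'+v\phi k''$. At $v=L$, it is at least $-LN'(L)$. Indeed, if $k'(L)=0$, then $g_L=0$ and $N'(L)>0$. If $k'(L)>0$, then $\phi(L)=0$, $\phi'(L)=N'(L)/k'(L)\ge0$, and $G_L(L)\le k'(L)$. So \eqref{eq:goal} follows once we show that
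\begin{equation}\label{eq:local}
\int\phi(p)\,dy\le\int_{(L,H)}v\phi(v)k''(v)\,dm<\infty.
\end{equation}

For $t>0$, let $h=t/(1+\beta t)$, and consider raising each price $p$ to $p+h\phi(p)$. This price is at most $H$ by \eqref{eq:beta}. Condition (S) gives
\[
h\int\phi(p)\one\{v\ge p+h\phi(p)\}\,dy\le\int p\,\one\{v<p+h\phi(p)\}\,dy.
\]
On the event on the right, $v<H$, and \eqref{eq:beta} gives $v-p<t\phi(v)$. The part of that event with $v=L$ is null, because $\phi(L)>0$ implies $g_L=0$. Set $G_v=k'=0$ to the left of $L$. Then
\begin{equation}\label{eq:seller}
h\int\phi(p)\one\{v\ge p+h\phi(p)\}\,dy\le\int_{(L,H)}v\bigl[k'(v)-G_v(v-t\phi(v))\bigr]dm.
\end{equation}
Condition (B) gives $\int_w^vG_v\ge\int_w^vk'$ for every $w\le v$. For each $\delta>0$ we therefore have
\begin{equation}\label{eq:buyer}
\int_0^\delta\bigl[k'(v)-G_v(v-t\phi(v))\bigr]dt\le\int_0^\delta\bigl[k'(v)-k'(v-t\phi(v))\bigr]dt.
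\end{equation}

The last integrand lies in $[0,\kappa t]$. This is clear if $\phi(v)=0$. Otherwise let $w=v-t\phi(v)$. If $w\ge L$, then \eqref{eq:beta} gives
\begin{align*}
\phi(v)[k'(v)-k'(w)]&=N(v)-N(w)+k'(w)[\phi(w)-\phi(v)]\\
&\le(1/\gamma+\kappa\beta)(v-w)=\kappa t\phi(v).
\end{align*}
If $w<L$, the left-hand side is $N(v)\le(v-L)/\gamma\le\kappa t\phi(v)$. In particular, $0\le\phi k''\le\kappa$.

Integrate \eqref{eq:seller} over $t\in(0,\delta)$, apply \eqref{eq:buyer}, divide by $\delta^2/2$, and let $\delta\to0$. Dominated convergence on both sides yields
\[
\int\phi(p)\one\{v>p\}\,dy\le\int_{(L,H)}v\phi(v)k''(v)\,dm.
\]
Trades with $p=v$ add nothing to $\int\phi(p)\,dy$, because $g_v(\{v\})=0$ for $L<v<H$ and $\phi(L)G_L(L)=0$. This proves \eqref{eq:local}.
\end{proof}

\subsection*{Proof of Corollary \ref{cor}}

\begin{proof}
(a) By \eqref{eq:beta}, condition \eqref{eq:EC} reads $\tau^*\kappa\le1$, which holds by Assumption \ref{as}.

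(b) For $r\le1$ we have $\kappa=1/\gamma$, and Theorem \ref{thm:bounds} applies. For $r>1$,
\[
\phi(v)=\frac1r\bigl[\gamma^{r-1}(v-L)^{2-r}-(v-L)\bigr].
\]
This is concave if $r\le2$. If $r>2$, it is unbounded near $L$, so $\beta^*=\beta=\infty$.

(c) The ratio of the chord gap to the slope is unchanged when costs are rescaled, so we work with the unnormalized cost and let $\alpha$ be the slope of its chord. In the first family, put $w=v-L+b$ and $C=\alpha b-b^r\ge0$. Then
\[
\phi=\frac1r\bigl[\alpha w^{2-r}-Cw^{1-r}-w\bigr],\qquad \phi''=\frac{r-1}{r}\,w^{-r-1}\bigl[\alpha(r-2)w-rC\bigr].
\]
In the second family, put $w=v-L$. Then
\[
\phi=\frac1r\bigl[(1+\alpha w)e^{-rw}-1\bigr],\qquad \phi''=e^{-rw}\bigl[r(1+\alpha w)-2\alpha\bigr].
\]
In each expression for $\phi''$, the bracket is either nonpositive everywhere or increasing in $w$. At $v=H$ it is a positive multiple of $\kappa\gamma-2$. If $\kappa\gamma\le2$, then $\phi$ is concave and (a) applies. Otherwise $\phi''(H)>0$, so $\beta>-\phi'(H)=1-1/(\kappa\gamma)$. Then \eqref{eq:EC} fails whenever $\underline c$ is close enough to $1/\kappa$.

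(d) The technology is regular because $V\setminus\{L\}$ has two points. The formula follows from $N(v_1)=(H-v_1)(\kappa-1/\gamma)$ and $k'_-(v_1)=k(v_1)/(v_1-L)$.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:ladder}}

\begin{proof}
Fix $u_S>\hat L$ and $0<u_B<\xi_{\hat L}(u_S/H)$. The function
\[
W(x):=Hx-\Gamma(x)+\sigma(\mu-\Gamma(x))=Hx+\xi_{\hat L}(x)
\]
is strictly increasing, and $W(0)=\kappa\mu\hat L<u_B+u_S<W(u_S/H)$. So $W(x)=u_B+u_S$ for some $x\in(0,u_S/H)$. Equivalently, $u_B+\Gamma(x)=\sigma(\mu-\Gamma(x))+Hx-u_S$. Using $u_S>Hx$, $u_S>\hat L$, and $\sigma(\mu-\Gamma(x))<\hat L(1-x)$, we get
\begin{equation}\label{eq:strict}
u_B+\Gamma(x)<\sigma(\mu-\Gamma(x))\qquad\text{and}\qquad u_B+\Gamma(x)<(H-\hat L)x.
\end{equation}

Let $\rho=3\Delta/L$, and let $\sigma_n$ be the average of $s(v_0),\dots,s(v_n)$ with weights proportional to $\rho^{n-j}$. Since $\rho\to0$ and $0\le s(v_j)\le s(v_n)=\sigma$, we have $\sigma_n\to\sigma$. For large $n$ there are thus $x_n\to x$ with
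\begin{equation}\label{eq:Wn}
Hx_n-\Gamma(x_n)+\sigma_n(\mu-\Gamma(x_n))=u_B+u_S.
\end{equation}
The mass $x_n$ of lowest types chooses $H$. Divide the other types into intervals $T_0,\dots,T_n$ such that $m_j:=\E[c;T_j]$ is proportional to $\rho^{n-j}$. Types in $T_j$ choose $v_j$.

Signals recommend prices, and any probability not assigned below goes to the recommendation $H$. Let $d_j=\kappa_j-k_j/\Delta$. Then $d_j\ge k_{j+1}/(3\Delta)$ for $j<n$, and $d_n\to\kappa$. A type $c\in T_j$ generates $v_j$ with probability $cd_j$ and, if $j\ge1$, generates $v_{j-1}$ with probability $ck_j/\Delta$. A full investor of type $c$ generates $v_n$ with a probability in $[c/(H-v_n),1]$, chosen so that the total mass is
\[
q_n=\frac{u_B+\Gamma(x_n)}{H-v_n}.
\]
This is possible for large $n$, since $\bar c<H-v_n$ by Assumption \ref{as} and $q_n<x_n$ by \eqref{eq:strict}.

\medskip
\textbf{Buyer optimality and payoff.} A type in $T_j$ gets zero from $v_j$. Lower options give him no gain from trade. Above $v_j$, his marginal benefit $c\kappa_j$ is at most his marginal cost. A full investor gets a nonnegative payoff from $H$ and no gain from trade from any other option. The buyer's expected payoff is $q_n(H-v_n)-\Gamma(x_n)=u_B$.

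\medskip
\textbf{Seller optimality and payoff.} A type in $T_j$ generates surplus $c\,s(v_j)$, so the seller earns $u_S$ by \eqref{eq:Wn}. After the recommendation $v_j$ with $j<n$, there is mass $d_jm_j$ at $v_j$ and mass $k_{j+1}m_{j+1}/\Delta$ at $v_{j+1}$. She obeys because
\[
v_jd_jm_j\ge L\,\frac{k_{j+1}}{3\Delta}\,\rho\,m_{j+1}=k_{j+1}m_{j+1}.
\]
She obeys $v_n$ if $(H-v_n)q_n\le v_nd_nm_n$. This holds for large $n$, as the two sides converge to those of the first inequality in \eqref{eq:strict}. Finally, let $Q$ be the probability of the recommendation $H$. The other recommendations earn at most $v_n(1-Q)$ in total. Since $u_S>v_n$ for large $n$, the recommendation $H$ earns more than $v_nQ$, which bounds the revenue from any lower price in $V$.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:rent}}

\begin{proof}
The measure $24\nu$ puts weights $1,1,8,1$ on $8,9,10,11$. For every $\eps$, $\Gamma(x)/\mu=(x+x^2)/2$.

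\medskip
\textbf{An equilibrium with a rent.} Signals recommend prices. In the table, probabilities and payoffs are multiples of $c/24$, and the remaining probability goes to the recommendation 12.
\[
\begin{array}{c|c|ccc|l}
\text{option}&\text{share of }\mu&p=8&p=9&p=10&\text{payoffs from }8,\dots,12\\\hline
8&25/881&1&0&0&(0,0,-1,-10,-20)\\
9&16/881&5/4&3/4&0&(0,1,1,-31,-67)/4\\
10&108/881&1&1&8&(0,0,0,0,-1)\\
11&72/881&1&0&10&(0,0,-1,0,0)\\
12&660/881&0&0&12&(0,-1,-3,-1,0)
\end{array}
\]
The mass $x_1$ of lowest types chooses 12, where $\Gamma(x_1)/\mu=660/881$, so $x_1>0.82$. We split the remaining interval into four sets, each symmetric about the midpoint of that interval, with probabilities in the ratio $25:16:108:72$. These sets have the same mean cost, so their shares of $\mu$ are as listed. The last column shows that every type optimizes and that $u_B>0$.

After the recommendations 8, 9, and 10, the masses of the five valuations are proportional to
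\[
(25,20,108,72,0),\qquad(0,12,108,0,0),\qquad(0,0,864,720,7920).
\]
The highest revenues are $1800$, $1080$, and $95040$, and each is attained at the recommended price. As $\eps\to0$, the distribution after the recommendation 12 tends to the unconditional one, which does not depend on $\eps$. It has mass $x_1$ at 12 and masses $(1-x_1)(25,16,108,72)/221$ at the other options. For $t=8,9,10,11$, the quantity $t\Pr(t\le v<12)$ is below $1.5$, $1.5$, $1.5$, and $0.7$, respectively, and hence below $(12-t)x_1$. So 12 is optimal for small $\eps$. This is an equilibrium, and $u_S\ge12x_1$.

\medskip
\textbf{Equilibria without a rent.} Suppose $u_B=0$, so that almost every type gets zero. Define $\Psi(v,p)$ for $p\le v$ by
\[
\begin{array}{c|rrrrr}
&p=8&p=9&p=10&p=11&p=12\\\hline
v=8&7200\\
v=9&4320&2880\\
v=10&-1480&-320&1125\\
v=11&-1480&-306&868&2042\\
v=12&-403.2&-302.4&-201.6&-100.8&0
\end{array}
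\]
Conditional on the price $p$ and on trade, seller optimality gives $\Pr(v\ge t)\le p/t$ for $t\ge p$. A nonincreasing function of $v$ therefore has a conditional mean at least as large as when these bounds all bind. Replace each column by its running minimum, which is nonincreasing and weakly smaller. For $p=8,9,10,11$, the resulting lower bounds are positive multiples of
\begin{align*}
5(7200)+4(4320)-36(1480)&=0,& 2880-9(320)&=0,\\
6(1125)+5(868)-55(201.6)&=2,& 2042-11(100.8)&=933.2.
\end{align*}
Hence $\E[\Psi(v,p);p\le v]\ge0$.

Each row is convex in $p$, so it can be written as
\[
\Psi(v,p)=\Psi(v,v)-\sum_{w\in V,\,w<v}b_{vw}\,(v-\max\{p,w\}),\qquad\text{with }b_{vw}\ge0\text{ for }w>8.
\]
Consider a type $c$ who chooses $v$. His incentive constraint against $w<v$ is
\[
\E\bigl[v-\max\{p,w\};\ p\le v\bigm|c,v\bigr]\ge c\,[k(v)-k(w)]=c\int_{[8,v]}(v-\max\{p,w\})\,d\nu(p).
\]
It binds for $w=8$ because his payoff is zero. For $v<12$, we have $\Psi(v,v)>0$, and by \eqref{eq:foc} he trades with probability at most $c\,\nu([8,v])$. For $v=12$, we have $\Psi(v,v)=0$. His conditional mean of $\Psi\one\{p\le v\}$ is thus at most $c\int_{[8,v]}\Psi(v,p)\,d\nu(p)$. With weights $1,1,8,1$, each of the first four rows sums to $7200$, and the last sums to $-2419.2$. Therefore
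\[
0\le7200(\mu-M)-2419.2\,M,\qquad\text{that is,}\qquad \frac M\mu\le\frac1{1.336}<\frac{660}{881}.
\]
Since $\Gamma(X)\le M$, we get $X\le x_0$ for some $x_0<x_1$ that does not depend on $\eps$. A partial investor trades with probability at most $\kappa\bar c<3\eps$. The seller's payoff is thus at most $12x_0+36\eps$, which is below $12x_1$ for small $\eps$.
\end{proof}

\end{document}
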